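\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem*{illu}{Illustration}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Gs}{\mathbb G}
\newcommand{\F}{\mathcal F_p^r}
\newcommand{\D}{\mathcal D}
\newcommand{\hf}{\widehat f}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Adaptive non-parametric instrumental regression\\ for almost every design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a structural function of $d_Z$ endogenous regressors from $d_W$
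instruments when the design, that is, the joint density of regressors and instruments, is only
known to be smooth. Minimax rates over smoothness classes have so far been derived under link or
stability conditions on the conditional expectation operator. We show that almost every design in a
Sobolev space, in the sense of prevalence, violates these conditions, and we determine its minimax
rate nevertheless. If the design has $s$ derivatives and the structural function has $\nu$
derivatives, the rate of the mean integrated squared error is
$n^{-\nu/(\nu+d_Z+s\max\{1,d_Z/d_W\})}$ up to a logarithmic factor. No design of that smoothness
allows a faster rate, and one instrument yields a polynomial rate for any number of regressors. A
fully data-driven estimator attains the rate, in mean for independent observations and in
probability for strongly mixing ones. For almost every design, moreover, the bias of the usual sieve
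approximation corresponds to a loss of $d_Z/2$ derivatives, and no average of the structural function
with a smooth non-constant weight can be estimated at the parametric rate: its minimax risk is larger
by a power of $n$.
\end{abstract}
{\footnotesize
\noindent\emph{Keywords:} Non-parametric regression, instrumental variable, link condition,
prevalence, mixing, minimax theory, adaptive.\\
\noindent\emph{JEL codes:} C13, C14, C26, C36.}

\section{Introduction}\label{s:in}
Non-parametric instrumental regression relates a response $Y$ to a regressor $Z$ and an instrument
$W$ through
\begin{subequations}\label{eq:model}
\begin{align}
&Y=f(Z)+U,\\
&\E(U|W)=0 .
\end{align}
\end{subequations}
The regressor may be endogenous, $\E(U|Z)\neq0$, so the structural function $f$ need not be a
regression function. It solves $Tf=\E(Y|W)$, where $Th:=\E(h(Z)|W)$. The operator $T$ is determined
by the joint law of $(Z,W)$, which we call the design. We ask how accurately $f$ can be estimated if
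the design is only known to have a smooth density, and we answer this question for almost every such
design.

Since \citet{NP03}, rates of convergence have been obtained under two kinds of assumptions.
\citet{HH05} and \citet{DFFR11} measure the regularity of $f$ in the singular basis of $T$, so that
the class of structural functions changes with the design. Rates over a fixed smoothness class rest
instead on a condition that aligns $T$ with a basis chosen by the statistician. \citet{JS10},
\citet{CR11} and \citet{BJ16} use link conditions, which compare $\|Th\|$ with a weighted norm of the
coefficients of $h$. \citet{BCK07}, \citet{CC18} and \citet{CCK25} combine a sieve measure of
ill-posedness with a stability condition. Recent results for kernel and neural network estimators
again rely on one- or two-sided links \citep{MLCG24,KMGSL25,BV26}. Our point of departure is
\citet{AJ16}. They construct a fully data-driven estimator which does not use the singular basis,
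allow for dependent observations, and prove minimax optimality under an extended link condition. They
also note that it is hard to say when even the weakest of their hypotheses on $T$, the invertibility
of its finite sections, is satisfied.

This literature leaves open which designs satisfy its conditions, and what happens for the others.
For identification the corresponding question has been answered. Injectivity of $T$ cannot be tested
\citep{CSS13}, but it holds generically \citep{CCLN14,A17}. We know of no counterpart for rates of
convergence. Following \citet{A17} we understand ``almost every'' in the sense of prevalence
\citep{C72,HSY92}. \citet{F13} used this notion to show that almost every function in a smoothness
class is as hard to estimate as the worst one. For designs we find the opposite: almost every design
is as favourable as the best one.

Let us outline the argument. Write $\Pi_m$ for the projection on the first $m$ basis functions.
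Smoothness of the design forces the singular values of $T$ to decay at least like $m^{-a}$ for an
explicit $a$. Now add an arbitrarily small Gaussian perturbation to any smooth design. Among the
linear combinations of $9m$ basis functions of the instrument there are then many which are
uncorrelated both with the first $m$ basis functions of the regressor under the old design, and with
its leading singular directions. These instruments see the perturbation and little else. A bound on the
smallest singular value of a Gaussian matrix then gives, up to a logarithm,
\begin{equation}\label{eq:key}
\|h\|\lesssim m^{a}\|\Pi_{9m}Th\|+\|h-\Pi_mh\|\qquad\text{for all }h .
\end{equation}
Inequality \eqref{eq:key} replaces the link condition. It resembles the null space property of
compressed sensing \citep{CDD09}, and its proof is related to smoothed analysis \citep{SST06} and to
work on random sections of ellipsoids \citep{HKNPU21}. The good instruments need not be found: it
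suffices to choose the smoothest function that is compatible with the empirical moment equations. This
principle goes back to \citet{N85}. In instrumental regression it is close to penalised minimum
distance estimation \citep{CP12} and to the discrepancy principle \citep{TS26}.

Our main contribution is the following description of almost every design with $s$ derivatives. For
structural functions with $\nu$ derivatives the minimax rate is
\begin{equation}\label{eq:rate}
n^{-\nu/(\nu+d_Z+s\max\{1,\,d_Z/d_W\})}
\end{equation}
up to a logarithmic factor, and one estimator attains it without knowledge of $\nu$, $s$ or the
design. The degree of ill-posedness is thus not a free parameter but a function of $s$ and the
dimensions. At the same time, every link condition and the stability condition fail, so the optimality
results quoted above do not apply. Their conclusions change as well. The Galerkin approximation of
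\citet{AJ16} and the two-stage least squares approximation have a polynomially suboptimal bias. Smooth
linear functionals, which a link condition makes estimable at the parametric rate, have a polynomially
slower minimax rate.

Section \ref{s:mth} introduces the assumptions and the estimator. Section \ref{s:ora} gives an oracle
bound that holds for every design, first for independent and then for dependent observations. Section
\ref{s:mm} contains the results for almost every design, and a version without logarithmic factors for
designs drawn from a Gaussian random field. All proofs are in the appendix.

\section{Assumptions and methodology}\label{s:mth}
\paragraph{Basic model assumptions.}
As in \citet{HH05} and \citet{AJ16} we take uniform marginals: $Z$ is uniform on $[0,1]^{d_Z}$ and
$W$ is uniform on $[0,1]^{d_W}$. The dimensions are arbitrary. The operator $T$ is a contraction
between the corresponding spaces $L^2_Z$ and $L^2_W$, whose norms and inner products are written
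$\|\cdot\|$ and $\ip\cdot\cdot$. We do not assume that $T$ is injective. We observe an identically
distributed sample $(Y_i,Z_i,W_i)$, $1\le i\le n$, obeying \eqref{eq:model}.

\begin{ass}\label{a:bs}
$(\phi_j)_{j\ge1}$ and $(\psi_k)_{k\geq1}$ are orthonormal bases of $L^2_Z$ and $L^2_W$ which consist
of continuous functions bounded by a constant $\tau$, and $\phi_1=1$, $\psi_1=1$.
\end{ass}
This assumption is in force throughout. The main example is the trigonometric basis ordered by
frequency.

\paragraph{Matrix and operator notations.}
In either space $[h]_j$ is the $j$-th coefficient of $h$, and $\Pi_m$ is the projection on the first
$m$ basis functions. For real $p$ let
\[
\|h\|_p^2:=\sum_{j\ge1}j^{2p}[h]_j^2,\qquad \F:=\{h\in L^2_Z:\|h\|_p\le r\}.
\]
For the trigonometric basis $\F$ is a periodic Sobolev ball of smoothness $\nu=p\,d_Z$. We always
take $p>1/2$ and $r>0$, so that $\F$ is uniformly bounded. We identify $T$ with its matrix
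$[T]_{kj}:=\E[\psi_k(W)\phi_j(Z)]$. Uniform marginals give $[T]_{11}=1$ and $[T]_{1j}=[T]_{k1}=0$ for
$j,k\geq2$. The singular values of a compact operator $A$ are
$\lambda_1(A)\ge\lambda_2(A)\ge\dots$, and $A^*$ is its adjoint.

\paragraph{Empirical moment equations.}
The extent to which a function $h$ violates the first $m$ moment equations is measured by
\[
\hD_m(h)^2:=\sum_{k=1}^m\Big(\frac1n\sum_{i=1}^n\big(Y_i-h(Z_i)\big)\psi_k(W_i)\Big)^2 .
\]
Let $\mathbb M_n$ be the set of powers of two in $[1,n]$. The functions compatible with the data form
the closed convex set
\[
\mathcal C_n:=\big\{h\in\Pi_nL^2_Z:\ \hD_m(h)\le(\log n)\sqrt{m/n}\ \text{ for all }m\in\mathbb M_n\big\}.
\]

\paragraph{Data-driven smoothness selection.}
Fix any sequence $\rho_n\to\infty$ with $1\le\rho_n\le\log n$ for $n\geq3$. Let $\widehat p$ be the
largest $p\in[1/2,\log n]$ for which $\mathcal C_n$ contains an element with $\|h\|_p\le\rho_n$. The
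estimator is
\begin{equation}\label{de:est}
\hf:=\operatorname*{arg\,min}_{h\in\mathcal C_n}\|h\|_{\widehat p},
\end{equation}
and $\hf:=0$ if there is no such $p$. The largest $p$ exists by compactness, and the minimiser is
unique by strict convexity. For fixed $p$ the problem is a convex quadratically constrained programme,
and $\widehat p$ can be approximated by bisection. No measure of ill-posedness is estimated.

\section{Non-asymptotic oracle risk bound}\label{s:ora}
The accuracy of $\hf$ is governed by the modulus of continuity of the first $m$ moment equations, at
the best value of $m$:
\begin{equation}\label{de:omega}
\omega_n(p,T):=\min_{m\in\mathbb M_n}\ \sup\Big\{\|h\|:\ \|h\|_p\le1,\ \|\Pi_mTh\|\le2(\log n)\sqrt{m/n}\Big\}.
\end{equation}

\subsection{Independent observations}
\begin{ass}\label{a:iid}
The observations are independent and $\E\exp(|U|/\sigma)\le2$.
\end{ass}
\begin{theo}\label{t:iid}
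Let Assumption \ref{a:iid} hold. There is an integer $n_o$, depending only on $p,r,\sigma,\tau$ and
$(\rho_n)$, such that for all $n\ge n_o$, every design and every $f\in\F$,
\[
\E\|\hf-f\|^2\le10\,\rho_n^2\,\omega_n^2(p,T).
\]
\end{theo}
The bound covers the setting of \citet{AJ16}. Their extended link condition implies, for a
non-decreasing sequence $(v_j)$, that $\|Th\|^2\lesssim\sum_j[h]_j^2/v_j$ and that the inverse of the
leading $m\times m$ section of $T$ has squared norm $O(v_m)$. Then
$\|\Pi_mh\|\lesssim v_m^{1/2}\|\Pi_mTh\|+\|h-\Pi_mh\|$, and hence
$\omega_n^2\lesssim\min_{m\in\mathbb M_n}\{m^{-2p}+mv_m(\log n)^2/n\}$. This gives the known rates up to
a logarithmic factor for polynomial weights, and up to the factor $\rho_n^2$ for exponential weights.

\subsection{Dependent observations}
\begin{ass}\label{a:dep}
The process $(Y_i,Z_i,W_i)_{i\in\mathbb Z}$ is strictly stationary with strong mixing coefficients
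$(\mu_i)_{i\ge1}$. For some $b>2$ we have $\E|U|^b\le\sigma^b$ and $\sum_i\mu_i^{1-2/b}\le\Gamma<\infty$.
\end{ass}
\begin{theo}\label{t:dep}
Let Assumption \ref{a:dep} hold. There are $n_o$ and $C$, depending only on
$p,r,\sigma,\tau,b,\Gamma$ and $(\rho_n)$, such that for all $n\ge n_o$, every design and every $f\in\F$,
\[
\Pb\big(\|\hf-f\|>3\rho_n\,\omega_n(p,T)\big)\le C/\log n .
\]
\end{theo}
The estimator is the same in both theorems. Compared with \citet{AJ16}, Theorem \ref{t:dep} allows
dependent errors and much more slowly decaying mixing coefficients, but it holds in probability rather
than in mean.

\section{Minimax optimality of the data-driven estimator}\label{s:mm}
\subsection{Assumptions and notations}
Fix $\alpha,\beta>0$ with $1/\alpha+1/\beta<2$. Let $\Hs$ be the Hilbert space of functions
$t(z,w)=\sum_{j,k\ge2}t_{kj}\phi_j(z)\psi_k(w)$ with
\[
\|t\|_{\Hs}^2:=\sum_{j,k\ge2}(j^{2\alpha}+k^{2\beta})\,t_{kj}^2<\infty .
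\]
The condition on $\alpha,\beta$ makes $\sum_{j,k}(j^{2\alpha}+k^{2\beta})^{-1}$ finite, so $\Hs$ embeds
continuously in the continuous functions. Hence $\D:=\{t\in\Hs:1+t>0\}$ is open and non-empty. Each
$t\in\D$ defines a design with density $1+t$, uniform marginals and $[T]_{kj}=t_{kj}$ for $j,k\geq2$.
For trigonometric bases and $(\alpha,\beta)=(s/d_Z,s/d_W)$ these are all the positive densities with
uniform marginals in the periodic Sobolev space of order $s>(d_Z+d_W)/2$. We put
\[
\kappa:=\max\{\alpha,\beta\},\qquad a:=\kappa+\tfrac12,\qquad
\gamma:=\frac{2p}{2p+2a+1}=\frac{p}{p+\kappa+1},
\]
and note that $\alpha,\beta>1/2$ and $\kappa>1$.

A subset of $\Hs$ is called shy, or Haar null, if it is contained in a Borel set all of whose
translates are null for one Borel probability measure on $\Hs$ \citep{C72,HSY92}. In finite dimension
the shy sets are the Lebesgue null sets. Countable unions of shy sets are shy, and shy sets have empty
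interior. A statement holds for \emph{almost every design} if the set of $t\in\D$ for which it fails is
shy. Our proofs give a more concrete assertion. There is an explicit Gaussian element $\xi$ of $\Hs$ such
that, for every $t^o\in\Hs$ and $\epsilon>0$, with probability one $t^o+\epsilon\xi$ satisfies the
statement whenever it is a design.

Lower bounds are proved in the submodel of \citet{CR11},
\begin{equation}\label{eq:gauss}
Y=(Tf)(W)+\varepsilon,\qquad\varepsilon\sim N(0,1)\text{ independent of }(Z,W),
\end{equation}
with independent observations. It obeys \eqref{eq:model}, and it satisfies Assumption \ref{a:iid} on
$\F$ if $\sigma$ is large enough in terms of $p,r,\tau$. For $\ell\in L^2_Z$ we define in this submodel
\[
R_n(T):=\inf_{\widetilde f}\sup_{f\in\F}\E\|\widetilde f-f\|^2,\qquad
R_n(\ell,T):=\inf_{\widetilde\ell}\sup_{f\in\F}\E\big(\widetilde\ell-\ip\ell f\big)^2 .
\]
The infima are over all estimators, including those which use $T$, $p$ and $r$.

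\subsection{The structural function}
\begin{theo}\label{t:low}
For every design in $\D$ and all $p>1/2$, $r>0$ we have $n^{\gamma}R_n(T)\to\infty$.
\end{theo}
This follows by standard arguments from the decay of the singular values of smooth kernels, for which
see \citet{BS77}. Our main result is that almost every design attains the bound up to a logarithm.

\begin{theo}\label{t:main}
For almost every design the following holds for all $p>1/2$ and $r>0$. Under Assumption \ref{a:iid},
\[
\sup_{f\in\F}\E\|\hf-f\|^2=O\big(\rho_n^2(\log n)^6\,n^{-\gamma}\big).
\]
Under Assumption \ref{a:dep}, $\|\hf-f\|^2=O_{\Pb}\big(\rho_n^2(\log n)^6n^{-\gamma}\big)$ uniformly in
$f\in\F$. Both bounds are uniform over the laws of the errors permitted by the respective assumption.
In particular, $\log R_n(T)/\log n\to-\gamma$.
\end{theo}
The estimator $\hf$ depends on none of $T,\alpha,\beta,p,r$, so it is adaptive. Theorem \ref{t:low}
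shows that some diverging factor in Theorem \ref{t:main} is unavoidable. We have not tried to minimise
the power of the logarithm. The constants depend on the design, and they must: designs with finitely
many non-zero coefficients are dense in $\D$, and they do not identify $f$.

\begin{illu}
For trigonometric bases, a design with $s$ derivatives and a structural function with $\nu>d_Z/2$
derivatives, $n^{-\gamma}$ is the rate \eqref{eq:rate}. There are two cases.
\begin{itemize}
\item[(i)] If $d_W\ge d_Z$, the rate is $n^{-\nu/(\nu+s+d_Z)}$. Instruments in excess of the number of
regressors do not improve the exponent.
\item[(ii)] If $d_W<d_Z$, the rate is $n^{-\nu/(\nu+s\,d_Z/d_W+d_Z)}$. Failure of the classical order
condition only multiplies $s$ by $d_Z/d_W$, and the rate is polynomial even for $d_W=1$.
\end{itemize}
\end{illu}

\subsection{Linear functionals}
Averages of $f$ under a counterfactual distribution and weighted average derivatives have the form
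$\ip\ell f$. Regular estimation at the parametric rate requires $\ell$ to lie in the range of $T^*$
\citep{ST12}, and conditions of this kind underlie the theory of debiased inference \citep{BKMNSU23}.
Under a link condition of degree $a$ the range contains every $\ell$ with $\|\ell\|_a<\infty$, and the
rate is then parametric \citep{BJ16}. For almost every design the situation is different.

\begin{theo}\label{t:fun}
For almost every design the following holds. For all $p>1/2$, $r>0$ and every non-constant $\ell$ with
$\|\ell\|_{\alpha'}<\infty$ for some $\alpha'>\alpha$, there is $c>0$ such that for all large $n$
\[
R_n(\ell,T)\ge c\,(\log n)^{-4}\,n^{-(p+\alpha)/(p+a)} .
\]
No such $\ell$ belongs to the range of $T^*$.
\end{theo}
Since $a\ge\alpha+1/2$, the risk exceeds $1/n$ by a power of $n$, although the design is known. For
scalar $Z$ and $W$ the bound is $n^{-(2\nu+2s)/(2\nu+2s+1)}$ up to a logarithm, and it applies to each
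Fourier coefficient of $f$ other than the mean. We do not determine the exact rate of $R_n(\ell,T)$.

\subsection{Link conditions and sieve approximations}
For $K\ge m$ let $T_{K,m}$ be the leading $K\times m$ section of $T$, and let $T_{K,m}^+$ be its
Moore--Penrose inverse. The sieve approximation of $f$ is $f_{K,m}:=T_{K,m}^+\Pi_KTf$. It is the Galerkin
solution used by \citet{AJ16} if $K=m$, and the population version of two-stage least squares with $K$
instruments in general. If the design is known, its unbiased estimator is
$\widetilde f_{K,m}:=T_{K,m}^+\big(n^{-1}\sum_iY_i\psi_k(W_i)\big)_{k\le K}$.

\begin{theo}\label{t:link}
For almost every design the following holds for all $p>1/2$, $r>0$.
\begin{itemize}
\item[(a)] There are no weights $c_j>0$ such that $\|Th\|^2\ge\sum_jc_j[h]_j^2$ for all $h$.
\item[(b)] Let $\varrho_m:=\inf\{\|Th\|:h=\Pi_mh,\ \|h\|=1\}$. There is no constant $C$ such that
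$\|T(h-\Pi_mh)\|\le C\varrho_m\|h-\Pi_mh\|$ for all $m$ and all $h\in\F$.
\item[(c)] For each integer $N$ there is $c>0$ such that for all large $m$ and all $m\le K\le Nm$
\[
\sup_{f\in\F}\|f_{K,m}-f\|^2\ge c\,(\log m)^{-4}\,m^{1-2p},
\]
and in the submodel \eqref{eq:gauss}, for all large $n$,
\[
\inf_{m\le K\le Nm}\ \sup_{f\in\F}\E\|\widetilde f_{K,m}-f\|^2\ge c\,(\log n)^{-4}\,n^{-(2p-1)/(2p+2a)} .
\]
\end{itemize}
\end{theo}
Part (a) excludes one- and two-sided link conditions of every degree, mild or severe. Part (b) excludes
the stability condition over $\F$. The exponent in (c) is $\gamma$ with $p$ replaced by $p-1/2$, which is
a loss of $d_Z/2$ derivatives. Part (c) concerns the bias, which enters the oracle bound of
\citet{AJ16}, and the sieve estimator for a known design. We make no claim about the risk of its
feasible version.

\subsection{Gaussian random designs}
The logarithms disappear for designs generated by a standard random field, and the failure of the link
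condition persists. Let $t^o\in\D$, and let $\zeta=\sum_{j,k\ge2}\zeta_{kj}\phi_j\psi_k$ have independent
centred normal coefficients with
\begin{equation}\label{eq:field}
\epsilon_1\le(j\vee k)^{\kappa+1}\operatorname{sd}(\zeta_{kj})\le\epsilon_2
\qquad\text{for some }0<\epsilon_1\le\epsilon_2 .
\end{equation}
For trigonometric bases and $d_Z=d_W$ this is the spectral decay of a Mat\'ern field of smoothness
$s=\kappa d_Z$. As $\kappa>1$, we have $\E\sum_{j,k}|\zeta_{kj}|\le C\epsilon_2$. Hence $1+t^o+\zeta$ is a
positive density with probability tending to one as $\epsilon_2\to0$.

\begin{theo}\label{t:field}
Almost surely on the event $1+t^o+\zeta>0$, the design with this density has the following properties
for all $p>1/2$, $r>0$.
\begin{itemize}
\item[(a)] $n^\gamma R_n(T)$ is bounded away from zero and infinity. The rate $n^{-\gamma}$ is attained in
mean, under Assumption \ref{a:iid} or \ref{a:dep}, by an estimator which uses $p,r,\kappa$ but not the design.
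\item[(b)] No non-constant $\ell$ with $\|\ell\|_a<\infty$ lies in the range of $T^*$, and
$nR_n(\ell,T)\to\infty$ for every such $\ell$. The conclusion of Theorem \ref{t:link}(a) holds.
\end{itemize}
\end{theo}

\appendix
\section*{Appendix: Proofs}
\section{Notations}
We identify functions with their coefficient sequences, and $h_I$ is the restriction of $h$ to an index
set $I$. To every square summable array $(t_{kj})_{j,k\geq2}$, whether or not it defines a design, we
associate the operator $T$ with $[T]_{11}=1$, $[T]_{1j}=[T]_{k1}=0$ and $[T]_{kj}=t_{kj}$ for
$j,k\ge2$. Further, $f_n:=\Pi_nf$, $[\widehat T]_{kj}:=n^{-1}\sum_i\psi_k(W_i)\phi_j(Z_i)$,
\[
\Xi_m^2:=\sum_{k\le m}\sum_{j\le n}j^{-2p}\big([\widehat T]_{kj}-[T]_{kj}\big)^2,\qquad
\Omega_n:=\bigcap_{m\in\mathbb M_n}\Big\{\hD_m(f_n)\vee\Xi_m\le(\log n)\sqrt{m/n}\Big\}.
\]
By the triangle and Cauchy--Schwarz inequalities, for all $h,h'\in\Pi_nL^2_Z$,
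\begin{equation}\label{eq:basic}
\|\Pi_mT(h-h')\|\le\hD_m(h)+\hD_m(h')+\Xi_m\|h-h'\|_p .
\end{equation}
The positive constants $c,C$ may change from line to line and never depend on $m$ or $n$. Except in
Lemma \ref{l:noise} and Appendix \ref{a:ora} they may depend on the design.

\section{Preliminary results}
\begin{lem}\label{l:sv}
We have $\sqrt m\,\lambda_{2m}(T)\le\min\{\|T-T\Pi_m\|_{HS},\|T-\Pi_mT\|_{HS}\}$, where $\|\cdot\|_{HS}$ is
the Hilbert--Schmidt norm. In particular $\lambda_m(T)=o(m^{-a})$ for $t\in\Hs$.
\end{lem}
\begin{proof}
Since $T\Pi_m$ has rank at most $m$, $\lambda_{m+i}(T)\le\lambda_i(T-T\Pi_m)$ for all $i$. Sum the squares
over $i\le m$, and argue in the same way for $\Pi_mT$. For $t\in\Hs$ the two Hilbert--Schmidt norms are
$o(m^{-\alpha})$ and $o(m^{-\beta})$, respectively.
\end{proof}

The next lemma is our key argument. The means of the entries are arbitrary.
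\begin{lem}\label{l:key}
Let $A=(A_{kj})_{k,j\geq1}$ be almost surely Hilbert--Schmidt with independent, possibly degenerate, normal
entries. Let $|I|=8m$ and $1\le|I'|\le m$, and suppose that $\operatorname{Var}A_{kj}\ge\varsigma^2$ for
$(k,j)\in I\times I'$. With probability at least $1-e^{-m/40}$, for all square summable $h$,
\[
\varsigma\sqrt m\,\|h_{I'}\|\le\|(Ah)_I\|+\lambda_{m+1}(A)\,\|h-h_{I'}\| .
\]
\end{lem}
\begin{proof}
Let $A_I$ consist of the rows in $I$. As the assertion depends only on the law of $A$, we may write
$A_I=S+\varsigma G$, where $G$ is independent of $S$, has independent standard normal entries in the
columns $I'$, and vanishes in the other columns. Let $E\subset\mathbb R^I$ be spanned by the columns of $S$
with index in $I'$ and by the first $2m$ left singular vectors of $S$. Then $\dim E\le3m$. Choose,
depending on $S$ only, a matrix $Q$ whose $5m$ rows are orthonormal and orthogonal to $E$. We have
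\[
QSh=QS(h-h_{I'}),\qquad\|QS\|\le\lambda_{2m+1}(S)\le\lambda_{m+1}(A_I)\le\lambda_{m+1}(A),
\]
because $G$ has rank at most $m$.

Given $S$, the non-zero columns of $QG$ form a $5m\times|I'|$ matrix with independent standard normal
entries. By Theorem II.13 of \citet{DS01} its smallest singular value is at least
$\sqrt{5m}-\sqrt m-x$ with probability at least $1-e^{-x^2/2}$. Take $x=(\sqrt5-2)\sqrt m$, so that
$x^2/2\geq m/40$. On this event
\[
\varsigma\sqrt m\,\|h_{I'}\|\le\varsigma\|QGh\|\le\|QA_Ih\|+\|QSh\|,
\]
and the assertion follows.
\end{proof}

We now collect the properties of almost every design. Let $\Gs$ be the set of $t\in\Hs$ which satisfy
the following three conditions.
\begin{itemize}
\item[(G1)] There is $C$ such that for all large $m$ and all $h\in L^2_Z$
\[
\|h\|\le C(\log m)^2\big(m^a\|\Pi_{9m}Th\|+\|h-\Pi_mh\|\big).
\]
\item[(G2)] There is $C$ such that for all large $m$, all $2\le M\le m$ and all $q\in L^2_W$ with $[q]_1=0$
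\[
\|\Pi_Mq\|\le C(\log m)^2M^{1/2}(m^\alpha+M^\beta)\big(\|(\Pi_{9m}-\Pi_m)T^*q\|+m^{-a}\|q\|\big).
\]
\item[(G3)] Every $T_{K,m}$ with $K\geq m$ has rank $m$. For each integer $N$ there is $c>0$ such that for
all large $m$ and all $m\le K\le Nm$, with $j(m)$ the power of two in $(m,2m]$,
\[
\|T\phi_{j(m)}\|^2\ge c(\log m)^{-4}m^{-2\kappa},\qquad
\|T_{K,m}^+\Pi_KT\phi_{j(m)}\|^2\ge c(\log m)^{-4}m .
\]
\end{itemize}
The set $\Gs$ is Borel. Indeed, for fixed constants and indices, the inequalities in (G1) and (G2) define
closed sets, and the conditions in (G3) define Borel sets.

For $j\geq2$ put $w_j:=(\log j)^{-2}$ if $j$ is a power of two and $w_j:=j^{-1}(\log j)^{-2}$ otherwise. Let
$\xi$ have independent centred normal coefficients with
\[
\operatorname{Var}\xi_{kj}=\frac{w_jw_k}{j^{2\alpha}+k^{2\beta}},\qquad j,k\geq2 .
\]
Then $\E\|\xi\|_{\Hs}^2=(\sum_jw_j)^2<\infty$, so the law of $\xi$ is a Borel probability measure on $\Hs$.

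\begin{prop}\label{p:generic}
For all $t^o\in\Hs$ and $\epsilon>0$ we have $\Pb(t^o+\epsilon\xi\in\Gs)=1$. Hence $\Hs\setminus\Gs$ is shy.
\end{prop}
\begin{proof}
Let $T$ belong to $t^o+\epsilon\xi$. By Lemma \ref{l:sv}, almost surely $\lambda_m(T)\le Cm^{-a}$ for all
$m$, with a random $C$. In each of the three steps below the exceptional probabilities are summable in
$m$, so the Borel--Cantelli lemma applies.

Consider (G1). Use Lemma \ref{l:key} with $A=T$, $I=\{2,\dots,8m+1\}$ and $I'=\{2,\dots,m\}$. On
$I\times I'$ the standard deviations are at least $\varsigma=c\,m^{-\kappa-1}(\log m)^{-2}$, so that
$\varsigma\sqrt m=c\,m^{-a}(\log m)^{-2}$. Apply the resulting inequality to $h-[h]_1\phi_1$, whose image
under $T$ agrees with $Th$ on $I$. This gives
\[
\|h_{I'}\|\le C(\log m)^2\big(m^a\|\Pi_{9m}Th\|+\|h-\Pi_mh\|\big).
\]
Together with $[h]_1=[Th]_1$ we obtain (G1).

Consider (G2). Use Lemma \ref{l:key} with $A=T^*$, $I=\{m+1,\dots,9m\}$ and $I'=\{2,\dots,M\}$. We may take
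$\varsigma=c\,(mM)^{-1/2}(m^\alpha+M^\beta)^{-1}(\log m)^{-2}$, with $c$ independent of $M$. The inequality
of the lemma yields (G2). It fails for some $M\le m$ with probability at most $me^{-m/40}$.

Consider (G3). Write $T_{K,m}=\operatorname{diag}(1,B)$, where $B$ is a $(K-1)\times(m-1)$ matrix. Its
entries have a joint Lebesgue density, so it has rank $m-1$ almost surely. Let $u_1,\dots,u_{m-1}$ be its
left singular vectors, and let $y:=([T]_{k,j(m)})_{2\le k\le K}$. Since $j(m)>m$, the vector $y$ is
independent of $B$. Since $j(m)$ is a power of two and $K\le Nm$, its coordinates have standard
deviations at least $\varsigma=c\,m^{-a}(\log m)^{-2}$. We may thus write $y=y'+\varsigma g$ with a standard
normal vector $g$ independent of $(B,y')$. Given $(B,y')$, the variable
\[
\varsigma^{-2}V,\qquad V:=\sum_{i=\lceil m/2\rceil}^{m-1}\ip{u_i}{y}^2,
\]
is non-central chi-squared with $d=\lfloor m/2\rfloor$ degrees of freedom. It is stochastically larger
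than a central one, which falls below $d/2$ with probability at most $e^{-d/16}$ \citep[Lemma 1]{LM00}.
A union bound over $K\le Nm$ shows that eventually $V\ge\varsigma^2d/2\geq c(\log m)^{-4}m^{-2\kappa}$ for
all these $K$. Finally $\|T\phi_{j(m)}\|^2\ge V$ and, as $\lambda_i(B)\le\lambda_i(T)$,
\[
\|T_{K,m}^+\Pi_KT\phi_{j(m)}\|^2=\|B^+y\|^2\ge\lambda_{\lceil m/2\rceil}(T)^{-2}\,V\ge c(\log m)^{-4}m .
\]
Intersecting over $N$ completes the proof.
\end{proof}

\begin{lem}\label{l:noise}
Let $f\in\F$. Under Assumption \ref{a:iid} or \ref{a:dep} we have $\E\hD_m(f_n)^2+\E\,\Xi_m^2\le Cm/n$ for
all $m\le n$. Under Assumption \ref{a:dep}, $\Pb(\Omega_n^c)\le C/\log n$. Under Assumption \ref{a:iid},
$\Pb(\Omega_n^c)\le n^{-2}$ for $n\ge n_o$. Here $C$ and $n_o$ depend only on $p,r,\tau$ and the constants in
the assumptions.
\end{lem}
\begin{proof}
We have $Y-f_n(Z)=U+(f-f_n)(Z)$ and $\sup|f-f_n|\le\tau r(\sum_jj^{-2p})^{1/2}$. The vector of the $m$
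averages in $\hD_m(f_n)$ has mean $\Pi_mT(f-f_n)$, whose norm is at most $rn^{-p}\le rn^{-1/2}$.

By \citet{D68}, two variables at lag $i$ satisfy
$|\operatorname{Cov}(X,X')|\le12\mu_i^{1-2/b}(\E|X|^b\,\E|X'|^b)^{1/b}$. So under Assumption \ref{a:dep} each
of these averages, and each $[\widehat T]_{kj}$, has variance at most $C/n$. The same is clear under
Assumption \ref{a:iid}. This proves the first assertion, because $\sum_jj^{-2p}<\infty$. Markov's
inequality and a union bound give $\Pb(\Omega_n^c)\le C|\mathbb M_n|/(\log n)^2\le C/\log n$.

Under Assumption \ref{a:iid} all summands are uniformly sub-exponential. By Bernstein's inequality, for
$n\geq n_o$ each of the $n+n^2$ averages with $j,k\le n$ is within $C\sqrt{(\log n)/n}$ of its mean, except
with probability $2n^{-5}$. If all of them are, then $\hD_m(f_n)\vee\Xi_m\le C\sqrt{m(\log n)/n}$ for all
$m\le n$. For $n\geq n_o$ this event is contained in $\Omega_n$.
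\end{proof}

\begin{lem}\label{l:assouad}
If the operator of a design satisfies $\limsup_mm^a\lambda_m(T)\le\Lambda$ with $\Lambda>0$, then
$\liminf_nn^\gamma R_n(T)\ge c\,\Lambda^{-2\gamma}$, where $c>0$ depends only on $p$ and $r$.
\end{lem}
\begin{proof}
Let $m:=\lceil(n\Lambda^2)^{1/(2p+2a+1)}\rceil$. The space $\Pi_{2m}L^2_Z$ contains orthonormal functions
$e_1,\dots,e_m$ which are orthogonal to the first $m$ right singular functions of $T$. For large $n$ they
satisfy $\|Te_i\|\le\lambda_{m+1}(T)\le2\Lambda m^{-a}$. Put $\delta:=r(2m)^{-p}m^{-1/2}$ and
$f_\theta:=\delta\sum_i\theta_ie_i\in\F$ for $\theta\in\{0,1\}^m$. If two vectors $\theta$ differ only in
coordinate $i$, the Kullback--Leibler divergence of the corresponding samples in \eqref{eq:gauss} is
$n\delta^2\|Te_i\|^2/2\le2r^2$. Assouad's lemma \citep[Theorem 2.12]{T09} gives
$R_n(T)\ge e^{-2r^2}m\delta^2/16=e^{-2r^2}r^2(2m)^{-2p}/16$.
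\end{proof}

The last lemma is the classical two-point bound together with its dual form, see \citet{D94}.
\begin{lem}\label{l:dual}
Let $B_n(\ell):=\sup\{\ip\ell h^2:\|h\|_p^2+n\|Th\|^2\le1\}$. Then $R_n(\ell,T)\ge cB_n(\ell)$ with $c>0$
depending only on $r$, and there is $q\in L^2_W$ with
\begin{equation}\label{eq:dual}
\|\ell-T^*q\|_{-p}^2+\|q\|^2/n=B_n(\ell).
\end{equation}
If $\ell=T^*q_o$, then $B_n(\ell)\le\|q_o\|^2/n$.
\end{lem}
\begin{proof}
For $h$ as in the supremum, $0$ and $rh$ belong to $\F$, and the corresponding samples have divergence at
most $r^2/2$. By Theorem 2.2 of \citet{T09}, $R_n(\ell,T)\geq e^{-r^2/2}r^2\ip\ell h^2/16$.

Next, let $h^*$ represent the functional $\ip\ell\cdot$ in the Hilbert space with squared norm
$\|h\|_p^2+n\|Th\|^2$. Then $B_n(\ell)=\|h^*\|_p^2+n\|Th^*\|^2$. For $q:=nTh^*$ we have
$[\ell-T^*q]_j=j^{2p}[h^*]_j$, which gives \eqref{eq:dual}. The last assertion follows from
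$\ip\ell h=\ip{q_o}{Th}$.
\end{proof}

\section{Proof of Theorems \ref{t:iid} and \ref{t:dep}}\label{a:ora}
Let $n$ be so large that $r\le\rho_n$ and $p\le\log n$. On $\Omega_n$ we have $f_n\in\mathcal C_n$ and
$\|f_n\|_p\le\rho_n$. Hence $\widehat p\ge p$ and $\|\hf\|_p\le\|\hf\|_{\widehat p}\le\rho_n$. The function
$h:=(\hf-f_n)/(2\rho_n)$ therefore has $\|h\|_p\le1$. By \eqref{eq:basic}, for all $m\in\mathbb M_n$,
\[
\|\Pi_mTh\|\le\frac{2+2\rho_n}{2\rho_n}(\log n)\sqrt{m/n}\le2(\log n)\sqrt{m/n}.
\]
Thus $\|h\|\le\omega_n(p,T)$. The choice $n^{-1/2}\phi_1$ in \eqref{de:omega} shows that
$\omega_n(p,T)\ge n^{-1/2}$, so $\|f-f_n\|\le rn^{-p}\le\rho_n\omega_n(p,T)$. Consequently
\[
\|\hf-f\|\le3\rho_n\,\omega_n(p,T)\qquad\text{on }\Omega_n .
\]
Theorem \ref{t:dep} now follows from Lemma \ref{l:noise}. For Theorem \ref{t:iid} note that always
$\|\hf-f\|\le2\rho_n$. So $\Omega_n^c$ contributes at most $4\rho_n^2n^{-2}\le\rho_n^2\omega_n^2(p,T)$ to
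the risk.\qed

\section{Proof of Theorems \ref{t:low} and \ref{t:main}}
By Lemma \ref{l:sv}, Lemma \ref{l:assouad} applies with every $\Lambda>0$. This proves Theorem \ref{t:low}.

Now let $t\in\D\cap\Gs$, and let $m$ be a power of two of order $n^{1/(2p+2a+1)}$. For large $n$ we have
$16m\in\mathbb M_n$. If $\|h\|_p\le1$ and $\|\Pi_{16m}Th\|\le2(\log n)\sqrt{16m/n}$, then (G1) gives
\[
\|h\|\le C(\log n)^2\big((\log n)\,m^{a+1/2}n^{-1/2}+m^{-p}\big)\le C(\log n)^3n^{-\gamma/2}.
\]
Hence $\omega_n^2(p,T)\le C(\log n)^6n^{-\gamma}$. The two upper bounds in Theorem \ref{t:main} follow from
Theorems \ref{t:iid} and \ref{t:dep} and Proposition \ref{p:generic}. The first of them applies to the
submodel \eqref{eq:gauss}, and with Theorem \ref{t:low} it gives $\log R_n(T)/\log n\to-\gamma$.\qed

\section{Proof of Theorem \ref{t:fun}}\label{a:fun}
Let $t\in\D\cap\Gs$ and fix $j\ge2$ with $[\ell]_j\neq0$. Write $B_n=B_n(\ell)$, take $q$ from
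\eqref{eq:dual}, and replace its first coefficient by zero. This does not increase $\|q\|$, and it changes
only the first coefficient of $T^*q$. Therefore
\begin{equation}\label{eq:q}
\sum_{i\ge2}i^{-2p}[\ell-T^*q]_i^2\le B_n,\qquad\|q\|^2\le nB_n .
\end{equation}
Let $m$ be a power of two of order $n^{1/(2p+2a)}$, and put $\eta:=\|\ell-\Pi_m\ell\|+m^pB_n^{1/2}$. By
\eqref{eq:q},
\[
\|(\Pi_{9m}-\Pi_m)T^*q\|\le C\eta,\qquad\|q\|\le Cm^a\eta .
\]
Thus (G2) yields, for large $n$ and $2\le M\le m$,
\[
\|\Pi_Mq\|\le C(\log m)^2M^{1/2}(m^\alpha+M^\beta)\,\eta .
\]
Since $t\in\Hs$, we have $\|T\phi_j-\Pi_MT\phi_j\|\le\|t\|_{\Hs}M^{-\beta}$ for all $M\geq1$. Split $q$ into the
blocks $(\Pi_M-\Pi_{M/2})q$, $M=2,4,\dots,m$, and the remainder $q-\Pi_mq$. We obtain
\begin{align*}
|\ip q{T\phi_j}|&\le C\sum_MM^{-\beta}\|\Pi_Mq\|+Cm^{-\beta}\|q\|\\
&\le C(\log m)^2\eta\sum_M\big(m^\alpha M^{1/2-\beta}+M^{1/2}\big)+Cm^{a-\beta}\eta
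\ \le\ C(\log m)^2m^\alpha\eta .
\end{align*}
The last step uses $\alpha,\beta>1/2$, which also implies $a-\beta\le\alpha$. By \eqref{eq:q} once more,
\[
|[\ell]_j|\le|\ip q{T\phi_j}|+j^pB_n^{1/2}
\le C(\log m)^2m^\alpha\|\ell-\Pi_m\ell\|+C(\log m)^2m^{\alpha+p}B_n^{1/2}.
\]
The first term on the right tends to zero, because $\|\ell-\Pi_m\ell\|\le m^{-\alpha'}\|\ell\|_{\alpha'}$.
Hence for large $n$
\begin{equation}\label{eq:Bn}
B_n(\ell)\ge c(\log m)^{-4}m^{-2(p+\alpha)}\ge c(\log n)^{-4}n^{-(p+\alpha)/(p+a)} .
\end{equation}
In particular $nB_n(\ell)\to\infty$. Both assertions follow from Lemma \ref{l:dual} and Proposition
\ref{p:generic}.\qed

\section{Proof of Theorem \ref{t:link}}
Let $t\in\D\cap\Gs$. If the inequality in (a) were true, then $B_n(\phi_2)\le1/(c_2n)$, in contradiction
to \eqref{eq:Bn}.

For (b) and (c) let $j=j(m)$ and $f:=rj^{-p}\phi_j\in\F$, so that $\Pi_mf=0$. We have
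$\varrho_m\le\lambda_m(T)\le Cm^{-a}$. By (G3),
$\|Tf\|/(\varrho_m\|f\|)\ge c(\log m)^{-2}m^{1/2}\to\infty$, which proves (b). The functions $f_{K,m}$ and $f$
are orthogonal, so (G3) also gives
\[
\|f_{K,m}-f\|^2\ge r^2j^{-2p}\|T_{K,m}^+\Pi_KT\phi_j\|^2\ge c(\log m)^{-4}m^{1-2p}
\]
for all $m\ge m_o$, say. This is the first part of (c).

In the submodel \eqref{eq:gauss} the vector $(n^{-1}\sum_iY_i\psi_k(W_i))_{k\le K}$ has mean $\Pi_KTf$, and
its covariance matrix is at least $n^{-1}$ times the identity. As $T_{K,m}$ has rank $m$, the variance term
of $\widetilde f_{K,m}$ is at least
\[
n^{-1}\|T_{K,m}^+\|_{HS}^2\ge n^{-1}\lfloor m/2\rfloor\,\lambda_{\lceil m/2\rceil}(T)^{-2}\ge c\,m^{2a+1}/n
\qquad(m\geq2).
\]
Use the bias bound if $m_o\le m\le n^{1/(2p+2a)}$, and the variance bound if $m>n^{1/(2p+2a)}$. If $m<m_o$,
the risk at $rm_o^{-p}\phi_{m_o}$ is at least $r^2m_o^{-2p}$. This proves the second part of (c).\qed

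\section{Proof of Theorem \ref{t:field}}
Let $T$ belong to $t^o+\zeta$. The shell $2^i<j\vee k\le2^{i+1}$ contains at most $4^{i+1}$ coefficients
$\zeta_{kj}$, each with variance at most $C2^{-i(2\kappa+2)}$. By Chebyshev's inequality, their sum of
squares exceeds $C'2^{-2i\kappa}$ with probability $O(4^{-i})$, for a suitable $C'$. Hence almost surely
$\sum_{j\vee k>m}\zeta_{kj}^2=O(m^{-2\kappa})$, and Lemma \ref{l:sv} gives $\lambda_m(T)=O(m^{-a})$.

Apply Lemma \ref{l:key} to $T$ and to $T^*$ with the index sets used for (G1) and for (G2) with $M=m$. By
\eqref{eq:field} we may now take $\varsigma=c\,m^{-\kappa-1}$. So almost surely, for all large $m$, all $h$
and all $q$ with $[q]_1=0$,
\begin{align}
\|h\|&\le C\big(m^a\|\Pi_{9m}Th\|+\|h-\Pi_mh\|\big),\label{eq:f1}\\
\|\Pi_mq\|&\le C\big(m^a\|T^*q-\Pi_mT^*q\|+\|q-\Pi_mq\|\big).\label{eq:f2}
\end{align}
Fix a realisation with these properties for which $1+t^o+\zeta>0$.

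Consider (a). The lower bound is Lemma \ref{l:assouad}. For the upper bound let
$m:=\lceil n^{1/(2p+2a+1)}\rceil$, and let $\widetilde f$ be the minimiser of $\hD_{9m}$ over
$\F\cap\Pi_nL^2_Z$ with the smallest norm. Then $\hD_{9m}(\widetilde f)\le\hD_{9m}(f_n)$. By
\eqref{eq:basic} and \eqref{eq:f1},
\[
\|\widetilde f-f_n\|\le Cm^a\big(\hD_{9m}(f_n)+r\,\Xi_{9m}\big)+Crm^{-p}.
\]
Lemma \ref{l:noise} and $\|f-f_n\|\le rn^{-p}$ give
$\E\|\widetilde f-f\|^2\le C(m^{2a+1}/n+m^{-2p})\le Cn^{-\gamma}$.

Consider (b). Suppose that $\ell=T^*q$ and $\|\ell\|_a<\infty$. Apply \eqref{eq:f2} to $q-[q]_1\psi_1$. Its
right-hand side tends to zero as $m\to\infty$, so $q$ is constant, and then $\ell$ is constant. This is the
first assertion.

If $nB_n(\ell)$ is bounded along a subsequence, then along it the functions $q$ in \eqref{eq:dual} are
bounded and $\|\ell-T^*q\|_{-p}\to0$. Any weak limit point $q_o$ satisfies $T^*q_o=\ell$. For non-constant
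$\ell$ with $\|\ell\|_a<\infty$ we conclude that $nB_n(\ell)\to\infty$, and $nR_n(\ell,T)\to\infty$ by Lemma
\ref{l:dual}. The case $\ell=\phi_2$ gives the conclusion of Theorem \ref{t:link}(a) as before.\qed

\end{document}
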